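\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\def\bfN{{\bf N}}
\def\bfZ{{\bf Z}}
\def\bfQ{{\bf Q}}
\def\bfR{{\bf R}}
\def\calO{{\mathcal O}}
\def\gp{{\rm gp}}
\def\oM{{\overline{M}}}
\def\Spec{{\rm Spec}}
\def\eps{\varepsilon}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}

\begin{document}

\title{Polystable subdivisions by splitting and merging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a valuation ring $\calO$ whose value group is a non-zero divisible subgroup of $\bfR$. Adiprasito, Liu, Pak and Temkin showed that a log variety over $\calO$ with vertical log structure has a log modification whose monoids are polystable. We give a short proof, which also removes the verticality assumption. Its combinatorial part inserts hyperplanes into a polystable complex one at a time, by elementary moves that keep every cell polystable. It uses no lattice indices, box points or Cayley polytopes, and it reproves the Knudsen--Mumford--Waterman theorem along the way.
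\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Why can a log smooth scheme over a valuation ring be made polystable? The answer given in \cite{ALPT} rests on a subdivision theorem for polytopes, proved by extending a construction that is already delicate over a discrete valuation ring. The purpose of this paper is to give an elementary reason. In the end it is the following fact: the sum of an increasing function and a decreasing function on an interval has oscillation at most the larger of their two oscillations.

\subsection{Background}

\subsubsection{Semistability and polystability}
The combinatorial step in the semistable reduction theorem of \cite{KKMS} is the Knudsen--Mumford--Waterman (KMW) theorem: some dilation of any lattice polytope has a unimodular triangulation. Over a valuation ring with value group $V\subseteq\bfR$ one meets polytopes with rational slopes and vertices in $V^N$. These need not have any triangulation with rational slopes, as a rectangle with incommensurable sides shows. One therefore allows products of simplices, which correspond to the polystable schemes of Berkovich \cite{Ber}. Subdivisions into such products were obtained in \cite[Theorem~4.5.2]{ALPT}, and the main theorem \cite[Theorem~5.2.16]{ALPT} was deduced from them.

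\subsubsection{Lowering the index}
The earlier proofs known to us follow one plan. One subdivides into simplices, or products of simplices, which generate sublattices of finite index. Then one lowers the indices by inserting Waterman's box points. Each insertion requires a dilation of the whole complex, and most of the work goes into retriangulating the dilated cells compatibly. This is the plan of \cite[Chapter~III]{KKMS} and of the streamlined proof by Haase, Paffenholz, Piechnik and Santos \cite[Section~4]{HPPS}. It was extended to Cayley polytopes of products of simplices in \cite{ALPT}, then in the solution \cite{ALT} of the conjecture of Abramovich and Karu \cite{AK}, and again in \cite{Liu}. Both \cite{ALPT} and \cite{ALT} also use the KMW theorem as an input.

\subsection{Main results}

\subsubsection{The two theorems}
Theorem~\ref{mainth} states that every log variety over $\calO$ has a monoidally polystable monoidal subdivision. This is \cite[Theorem~5.2.16]{ALPT} without the verticality assumption, an extension anticipated in \cite[Remark~5.2.17]{ALPT}. We deduce it from Theorem~\ref{cutth}: given finitely many affine functions with integer slopes and constant terms in $V$, the orthant has a polystable subdivision on whose cells none of them changes sign. The subdivision theorem of \cite{ALPT} and the KMW theorem follow at once. We do not address the functorial statement over a general base proved in \cite{ALT}.

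\subsubsection{The method}
We reverse the usual plan. Our complex is polystable from the start and stays so, and what improves is its position relative to one affine function $f$. Two moves do the work: one splits a simplex into products of simplices, and the other merges two simplex factors of equal size. Suppose that on the simplices where $f$ changes sign its slopes along edges are at most $d$. Splitting into $d$ equal parts and merging them back in opposite orders lowers this bound to $d-1$ (Lemma~\ref{purelem}). This is the whole argument for bounded complexes when $V=\bfQ$. In general, simultaneous approximation makes one factor dominate the others, and the factors can then be removed from $f$ one by one.

\begin{rem}
Several ingredients are borrowed.

(i) Merging is the classical staircase triangulation of a product of two simplices \cite[Section~6.2]{DRS}, and splitting is the associated mixed subdivision, cf.\ \cite[Example~4.2.2]{ALPT}. Ordering partial sums by a linear function, in order to bound its variation on staircase simplices, also occurs in the work of Oertel and Wengiel on unimodular covers \cite[proof of Lemma~4.1]{OW}.

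(ii) Inserting one hyperplane at a time is how De Concini and Procesi \cite{DP} treat smooth fans, and Lemma~\ref{conelem} is their argument. Lemma~\ref{purelem} is a counterpart for polytopes, which we have not seen elsewhere.

(iii) The use of a varying positive $\bfQ$-basis in $V$, and the passage to a fine log structure, come from \cite{ALPT}. Proposition~\ref{globalprop} is standard toric resolution, cf.\ \cite{KKMS}, \cite{Niz} and \cite[Section~4]{ACMW}. We include the proofs.
\end{rem}

\subsection{Structure of the paper}
Section~\ref{framesec} introduces coordinates on a polystable complex and the moves that change them. Section~\ref{combsec} proves the subdivision theorem; its only outside input is Kronecker's approximation theorem. In Section~\ref{logsec} we carry out the same moves on a log variety by log blow ups.

\section{Polystable monoids and frames}\label{framesec}

\subsection{Polystable monoids and polyhedra}

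\subsubsection{Conventions}
Monoids are commutative and written additively. A {\em face} of an integral monoid $P$ is a submonoid $F$ such that $a+b\in F$ implies $a,b\in F$. It is generated by those generators of $P$ which it contains. We write $P/F$ for the image of $P$ in $P^\gp/F^\gp$.

Fix a non-zero $\bfQ$-subspace $V\subseteq\bfR$. Let $L=V\oplus\bfZ x_1\oplus\dots\oplus\bfZ x_N$, viewed as a group of affine functions on $\bfR^N$, and let $\Omega=\bfR_{\ge0}^N$. A {\em $(\bfZ,V)$-polyhedron} is a set given by finitely many inequalities $f\ge0$ with $f\in L$.

\subsubsection{The models}
Let $W=W_0\sqcup W_1\sqcup\dots\sqcup W_r$ be a finite set, divided into {\em blocks}. For $k\ge1$ the block $W_k$ is non-empty and has a {\em size} $\beta_k\in V_{>0}$. These blocks are called {\em bounded}. The {\em unbounded} block $W_0$ may be empty, and its size is $\infty$. Set
\begin{align*}
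\Pi(W,\beta)&=\Big\{y\in\bfR_{\ge0}^W\ :\ \sum_{w\in W_k}y_w=\beta_k\ \text{ for }1\le k\le r\Big\},\\
Q(W,\beta)&=\Big(V_{\ge0}\oplus\bigoplus_{w\in W}\bfN y_w\Big)\Big/\Big(\sum_{w\in W_k}y_w=\beta_k\ \text{ for }1\le k\le r\Big).
\end{align*}
Thus $\Pi(W,\beta)$ is the product of an orthant and $r$ simplices. The $V_{\ge0}$-monoids $Q(W,\beta)$ are called {\em polystable}.

\begin{lem}\label{modellem}
The monoid $Q(W,\beta)$ maps isomorphically onto the monoid of non-negative functions on $\Pi(W,\beta)$ of the form $v+\sum c_wy_w$ with $v\in V$ and $c_w\in\bfZ$.
\end{lem}
\begin{proof}
Using the relations, write any element of $Q(W,\beta)$, and any function of the given form, so that the least coefficient in each bounded block is $0$. A function has only one such expression, since it determines the coefficients in $W_0$ and the differences of coefficients within each other block. It is non-negative if and only if $v$ and all $c_w$ in this expression are non-negative.
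\end{proof}

\subsubsection{Polystable polyhedra}
A $(\bfZ,V)$-polyhedron $C$ is {\em polystable} if there are elements of $L$, called {\em polystable coordinates}, which map $C$ bijectively onto some $\Pi(W,\beta)$ and which, together with $V$, generate the group $L|_C$. Non-empty faces of a polystable polyhedron are polystable. If $\dim C=N$, then Lemma~\ref{modellem} identifies
$$Q_C=\{f\in L\ :\ f\ge0\text{ on }C\}$$
with $Q(W,\beta)$.

\subsection{Frames and moves}

\subsubsection{Frames}
A {\em frame} is a family $(\chi_w)_{w\in W}$ of continuous non-negative functions on $\Omega$, with blocks and sizes as above, such that the following holds.
\begin{itemize}
\item[(F1)] The functions in a bounded block add up to its size, and each $x_i$ is an $\bfN$-linear combination of the $\chi_w$.
\item[(F2)] $\Omega$ is a finite union of $N$-dimensional polystable polyhedra, called {\em cells}. On each cell, the $\chi_w$ that do not vanish identically are polystable coordinates, with the inherited blocks and sizes.
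\end{itemize}
The map $\chi\colon\Omega\to\Pi(W,\beta)$ is injective by (F1), and it takes each cell onto a face by (F2). Hence any two cells meet in a common face, and the cells form a polystable subdivision of $\Omega$.

An {\em initial frame} has the single cell $\Omega$. Its unbounded block is $x_1,\dots,x_N$, and each bounded block consists of one constant function $\beta_k$.

\subsubsection{The moves}\label{movesec}
Given a block with a chosen order $\chi_1,\dots,\chi_m$, put $A_u=\chi_1+\dots+\chi_u$. At each point of $\Omega$ we obtain consecutive intervals $I_u=[A_{u-1},A_u]$, starting at $0$. Given a second such sequence of intervals $J_v=[B_{v-1},B_v]$, let $\chi_{uv}$ be the length of $I_u\cap J_v$, that is,
\begin{equation}\label{lengtheq}
\chi_{uv}=\max\big(0,\ \min(A_u,B_v)-\max(A_{u-1},B_{v-1})\big).
\end{equation}

{\em Merging.} Take two ordered bounded blocks of the same size $\beta$, with intervals $I_u$ and $J_v$. Replace them by the single block $(\chi_{uv})_{u,v}$ of size $\beta$.

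{\em Splitting.} Take an ordered block of size $\gamma_1+\dots+\gamma_n$, where $\gamma_v\in V_{>0}$, and let $J_v$ have constant length $\gamma_v$. Replace the block by the $n$ blocks $(\chi_{uv})_u$, of sizes $\gamma_v$. The unbounded block can be split too, as $\infty=\rho+\infty$ with $\rho\in V_{>0}$. In this case we take $J_1=[0,\rho]$ and $J_2=[\rho,\infty)$, append the interval $I_{m+1}=[A_m,\infty)$, and omit the infinite length $\chi_{m+1,2}$.

{\em Starring.} Take two members $A,B$ of the unbounded block, and replace them by $A-t$, $B-t$ and $t$, where $t=\min(A,B)$.

Each move compares two chains of functions: the finite $A_u$ and $B_v$ in the first two cases, and the one-term chains $A$ and $B$ in the third. We call these functions the {\em endpoints} of the move.

\begin{lem}\label{movelem}
A move takes a frame to a frame, and each old function is a sum of new ones. The new cells inside an old cell are given by the shuffles of the two chains of endpoints.
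\end{lem}
\begin{proof}
The claim about sums is clear, and (F1) follows. Fix an old cell $C$ and discard the functions that vanish on it. For a merge, the partial sums present $C$ as the product of
$$\{0\le A_1\le\dots\le A_{m-1}\le\beta\}\times\{0\le B_1\le\dots\le B_{n-1}\le\beta\}$$
with the factors belonging to the other blocks. The displayed product is the union of the simplices $\{0\le T_1\le\dots\le T_{m+n-2}\le\beta\}$, where $T$ runs over the shuffles of the two chains. On such a simplex, the non-vanishing $\chi_{uv}$ are the gaps between consecutive terms of $0,T_1,\dots,T_{m+n-2},\beta$. The gaps are constrained only by being non-negative with sum $\beta$, and over $V$ they generate the same group as the partial sums. This is (F2).

A split is treated in the same way. The $B_v$ are now constants, so each shuffle gives a product of $n$ simplices, or of a simplex and an orthant, again with the gaps as coordinates. Finally, starring does not change $C$ if $A$ or $B$ vanishes on it. Otherwise it cuts $C$ into $\{A\le B\}$ and $\{B\le A\}$, on which $A,B$ are replaced by $A,B-A$ and by $B,A-B$, respectively.
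\end{proof}

\section{Polystable subdivisions along hyperplanes}\label{combsec}

\subsection{The subdivision theorem}
This section proves the following statement.

\begin{theor}\label{cutth}
Let $f_1,\dots,f_s\in L$. Then some initial frame can be transformed, by finitely many moves, into a frame such that $f_j\in Q_C\cup(-Q_C)$ for every $j$ and every cell $C$.
\end{theor}

\subsubsection{Forms}
A {\em form} on a frame is an expression $f=\sum c_w\chi_w$ with specified coefficients $c_w\in\bfZ$. We carry a form through a move by writing the old functions as sums of new ones. Thus a merge gives $\chi_{uv}$ the coefficient $c_u+c_v$. A split gives it the coefficient $c_u$, which is $0$ for the appended interval. Starring gives $t$ the sum of the coefficients of $A$ and $B$, while $A-t$ and $B-t$ keep the old ones.

Fix a form. For a block $E$ and a point $p\in\Omega$, consider the finite set of integers
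$$c(E,p)=\{c_w\ :\ w\in E,\ \chi_w(p)>0\}.$$
For bounded $E$ it is non-empty, and its maximum minus its minimum is the {\em width} of $E$ at $p$. A block $E$ is {\em mixed} at $p$ if $c(E,p)$ contains both a positive and a negative number. It is {\em pure} if it is nowhere mixed, and {\em idle} if all its coefficients are zero.

\subsection{Making a block pure}

\begin{lem}\label{mergelem}
Blocks $E_1,\dots,E_n$ of the same finite size can be merged into one block $E$ so that, at every point $p$,
$$c(E,p)\subseteq c(E_1,p)+\dots+c(E_n,p)$$
and the width of $E$ is at most the largest of the widths of the $E_i$.
\end{lem}
\begin{proof}
By induction we may take $n=2$. Order $E_1$ by increasing coefficients and $E_2$ by decreasing coefficients, and merge. The inclusion is clear. Suppose that $\chi_{uv}$ and $\chi_{u'v'}$ are both positive at $p$, with $I_u\cap J_v$ to the left of $I_{u'}\cap J_{v'}$. Then $u\le u'$ and $v\le v'$, so in
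$$c_{u'v'}-c_{uv}=(c_{u'}-c_u)-(c_v-c_{v'})$$
both brackets are non-negative. They are bounded by the widths of $E_1$ and $E_2$ at $p$, respectively, and the claim follows.
\end{proof}

The next lemma is the key step.

\begin{lem}\label{purelem}
Let $D\ge1$ be an integer, and let $E$ be a block of finite size $\beta$ whose width is everywhere at most $D$. Then $E$ can be replaced by a pure block of size $\beta/D!$, by moves that involve no other block.
\end{lem}
\begin{proof}
Say that a block satisfies $(H_d)$ if its width is at most $d$ at every point where it is mixed. Our block satisfies $(H_D)$, and a block satisfying $(H_1)$ is pure. So it suffices to pass from $(H_d)$ to $(H_{d-1})$, for $d\ge2$, while dividing the size by $d$.

Order $E$ by increasing coefficients and split it into $d$ blocks $E_1,\dots,E_d$ of equal size. At each point $p$ we have
$$c(E_i,p)\subseteq c(E,p),\qquad \max c(E_i,p)\le\min c(E_{i+1},p).$$
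Merge these blocks into one block $E'$ by Lemma~\ref{mergelem}.

Suppose that at some $p$ the block $E'$ is mixed and has width at least $d$. Then $E$ is mixed at $p$, so its width there is at most $d$. Also, some $E_j$ has width at least $d$ at $p$. Hence $c(E_j,p)$ and $c(E,p)$ have the same minimum $a$ and the same maximum $a+d$. It follows that $c(E_i,p)=\{a\}$ for $i<j$ and $c(E_i,p)=\{a+d\}$ for $i>j$. Adding up,
$$c(E',p)\subseteq[\,ld,\ (l+1)d\,],\qquad\text{where } l=a+d-j\in\bfZ.$$
An interval between consecutive multiples of $d$ does not contain numbers of both signs. This is a contradiction, so $E'$ satisfies $(H_{d-1})$.
\end{proof}

\begin{exam}
On a triangle with coefficients $-1,0,1$, the form vanishes along a median. Splitting in two produces two corner triangles and a parallelogram, and merging in opposite orders cuts the parallelogram along this median. Merging in equal orders would choose the other diagonal, and give the usual subdivision into four similar triangles.
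\end{exam}

\begin{lem}[De Concini--Procesi]\label{conelem}
The unbounded block can be made pure by starring.
\end{lem}
\begin{proof}
Call a pair $(u,v)$ in $W_0$ {\em bad} if $c_u>0>c_v$ and $\chi_u,\chi_v$ are both positive at some point. Its {\em weight} is $c_u-c_v$. Star a bad pair $(u,v)$ of maximal weight. It ceases to be bad, and every new bad pair involves $t$. Where $t>0$, both $\chi_u$ and $\chi_v$ were positive, and $c_v<c_t<c_u$. So a new bad pair $(t,w)$ or $(w,t)$ has smaller weight than the old bad pair $(u,w)$ or $(w,v)$. Thus the maximal weight drops, or fewer pairs attain it, and the process terminates.
\end{proof}

\subsection{Removing blocks from a form}

\begin{lem}\label{droplem}
Let $E$ be a pure block of size $\beta\le\infty$, and let $g$ be the sum of the terms of $f$ outside $E$. Assume that $\rho\in V$ satisfies $\sup_\Omega|g|<\rho<\beta$. Then $E$ can be split into blocks $E'$ and $E''$, of sizes $\rho$ and $\beta-\rho$, so that deleting the terms of $E''$ from $f$ does not change the sign of $f$ at any point.
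\end{lem}
\begin{proof}
Order $E$ so that the non-zero coefficients come first, and split. Suppose that the contribution of $E''$ to $f(p)$ is non-zero, say positive. Then an interval $I_u$ of positive length with $c_u>0$ reaches beyond $\rho$. By purity and the choice of order, all earlier intervals of positive length have coefficients at least $1$. So $E'$ contributes at least $\rho>|g(p)|$, and the value at $p$ is positive both before and after the deletion.
\end{proof}

\subsubsection{Simultaneous approximation}
We use Kronecker's theorem \cite[Theorem~442]{HW}: if $1,\theta_2,\dots,\theta_m$ are linearly independent over $\bfQ$, then the points $(q\theta_2,\dots,q\theta_m)$ with $q=1,2,\dots$ are dense in $(\bfR/\bfZ)^{m-1}$.

\begin{proof}[Proof of Theorem~\ref{cutth}]
Choose a non-zero finite-dimensional $\bfQ$-subspace $V_0\subseteq V$ containing the constant terms of the $f_j$. Call a frame {\em basic} if the sizes of its bounded blocks form a basis of $V_0$, and start from a basic initial frame. After multiplication by positive integers, the $f_j$ are forms on this frame, and hence on all later ones. Since moves only subdivide cells, it suffices to treat a single form $f$ on a basic frame, provided that we end with a basic frame. We may replace $f$ by any form that has the same sign at every point.

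{\em Step 1. Making the unbounded block idle.} Make it pure by Lemma~\ref{conelem}. The remaining terms of $f$ are bounded, so Lemma~\ref{droplem} applies with $\rho=n\beta_1$ for a large integer $n$. Delete the terms of the new unbounded block $E''$. Split $E'$ into $n$ blocks of size $\beta_1$ and merge them with $W_1$. The list of sizes is then the same as before.

{\em Step 2. Reducing the number of non-idle blocks.} Suppose that there are $m\ge2$ of them, of sizes $\beta_1,\dots,\beta_m$. Choose an integer $D\ge1$ bounding all their widths and all $|c_w|$. By Kronecker's theorem, applied to $\theta_k=\beta_k/\beta_1$, there are integers $q\ge1$ and $n_k\ge0$ such that for $\delta=\beta_1/q$ we have
$$\beta_1=q\delta,\qquad \beta_k=n_k\delta+\eps_k,\qquad 0<\eps_k<\frac{\delta}{mD\cdot D!}\qquad(2\le k\le m).$$
Split the $m$ blocks accordingly, into blocks of sizes $\delta$ and $\eps_k$. Splitting increases neither the widths nor the $|c_w|$. By Lemma~\ref{mergelem}, the new blocks of size $\delta$ merge into one block of width at most $D$. By Lemma~\ref{purelem}, we can replace it by a pure block $E$ of size $\delta/D!$.

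We may assume that $\eps_2$ is the largest of the $\eps_k$. Put $\rho=mD\eps_2$. The sum $g$ of the terms outside $E$ satisfies
$$|g|\le D(\eps_2+\dots+\eps_m)<\rho<\delta/D!.$$
Apply Lemma~\ref{droplem} and delete the terms of $E''$. Split $E'$ into $mD$ blocks of size $\eps_2$, and merge them with the existing block of that size. Our $m$ blocks have now been replaced by an idle block of size $\delta/D!-\rho$ and $m-1$ blocks of sizes $\eps_2,\dots,\eps_m$. These $m$ numbers have the same $\bfQ$-span as $\beta_1,\dots,\beta_m$. So the frame is basic again, and it has fewer non-idle blocks.

{\em Step 3. The last block.} Repeat Step 2 until at most one block is not idle, and make that block pure by Lemma~\ref{purelem}. The frame remains basic. At an interior point of a cell $C$ all polystable coordinates of $C$ are positive. By purity, their coefficients are all non-negative or all non-positive. So $f\ge0$ on $C$ or $f\le0$ on $C$.
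\end{proof}

\subsection{Refinement of complexes}

\begin{cor}\label{complexcor}
Every finite complex of $(\bfZ,V)$-polytopes in $\bfR^N$ has a refinement consisting of polystable polytopes.
\end{cor}
\begin{proof}
Translate the complex into $\Omega$ by a vector in $V^N$. Apply Theorem~\ref{cutth} to the functions defining its polytopes. Each of these polytopes meets each cell $C$ in a face of $C$, possibly empty. The non-empty faces so obtained form the refinement.
\end{proof}

\begin{rem}
(i) The refinement is regular. Indeed, a move cuts each old cell into the domains of linearity of $\sum_{u,v}|A_u-B_v|$, the sum taken over its endpoints. This function is continuous on $\Omega$ and convex on each old cell. Adding these functions with rapidly decreasing positive rational coefficients gives a convex function whose domains of linearity are the final cells.

(ii) For $V=\bfQ$, start with one bounded block of size $1$. Step 2 never occurs, and the final size is $1/c$ for an integer $c$. The bounded faces of the cells are then unimodular simplices for the lattice $\frac1c\bfZ^N$. This is the KMW theorem.
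\end{rem}

\section{Application to log varieties}\label{logsec}

\subsection{Log varieties and their subdivisions}

\subsubsection{Notation}
Let $\calO$ be a valuation ring of height one with divisible value group $V\subseteq\bfR$. Give $S=\Spec(\calO)$ the log structure defined by $R=\calO\setminus\{0\}$. The monoid $R$ has two faces, $\calO^\times$ and $R$, and $R/\calO^\times=V_{\ge0}$. Log structures are integral and are taken in the \'etale topology, and points are geometric points.

\subsubsection{Log varieties}
Following \cite[\S5.2]{ALPT}, a {\em log variety} is a log scheme $X$, flat and finitely presented over $S$, which \'etale locally has a chart by an integral monoid $P\supseteq R$ finitely generated over $R$. We will not use flatness. Such a $P$ has finitely many faces $F$, and the stalks of $\oM_X$ on the chart are among the quotients $P/F$.

One calls $X$ {\em log smooth} if the charts can be chosen \'etale over $\Spec(\calO\otimes_{\bfZ[R]}\bfZ[P])$. It is {\em monoidally polystable} if $\oM_{X,x}$ is polystable at the points of the closed fiber and free at the points of the generic fiber $X_\eta$. It is {\em polystable} if it has both properties. The log structure is {\em vertical} if it is trivial on $X_\eta$.

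\subsubsection{Monoidal subdivisions}\label{subdivsec}
A {\em subdivision} of $\Spec(P)$ is a birational morphism of monoschemes of finite type that satisfies the valuative criterion of properness. A {\em monoidal subdivision} of $X$ is a morphism that is \'etale locally the pullback of a subdivision along a chart. We only need blow ups of finitely generated ideals \cite[\S II.1.7]{Ogus}, saturations of fine monoschemes, and their compositions and integral base changes.

In particular, two global sections $a,b$ of $\oM_X$ generate an ideal with a log blow up $Y\to X$. Over a chart $P$ to which $a$ and $b$ lift, it is glued from the pullbacks of $P[a-b]$ and $P[b-a]$. So if $y\in Y$ lies over $x$, then $\oM_{Y,y}$ is the quotient of $\oM_{X,x}[h]$ by a face, where $h=a-b$ or $h=b-a$. On $Y$ the sections $a,b$ are locally comparable for the order defined by $\oM_Y$. Hence $\min(a,b)$ and $\max(a,b)$ are global sections of $\oM_Y$.

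\subsection{Global generators}
To bring in the orthant $\Omega$, we need global sections that generate the stalks of $\oM_X$.

\begin{prop}\label{globalprop}
A log variety $X$ has a monoidal subdivision $X_1\to X$ with sections $e_1,\dots,e_N\in\Gamma(X_1,\oM_{X_1})$ which, together with $V_{\ge0}$, generate every stalk. On the charts of a finite \'etale cover of $X$, these sections come from the subdivided monoschemes.
\end{prop}
\begin{proof}
{\em Step 1. Passing to a fine log structure.} Choose a finite \'etale cover by affine schemes $U_\alpha$ with charts $P_\alpha=R+\sum_i\bfN t_{\alpha i}$. For a finitely generated submonoid $R_0\subseteq R$ put $P_{\alpha0}=R_0+\sum_i\bfN t_{\alpha i}$. The overlaps of the cover are quasi-compact. So for large $R_0$, the subsheaves of $M_X|_{U_\alpha}$ generated by $P_{\alpha0}$ and the units agree on the overlaps, and define a subsheaf $M_0\subseteq M_X$. Enlarge $R_0$ so that $R_0^\gp$ contains the finitely generated groups $R^\gp\cap\sum_i\bfZ t_{\alpha i}$. Then $R^\gp\cap P_{\alpha0}^\gp=R_0^\gp$. Finally, adjoin to $R_0$ the finitely generated group $R_0^\gp\cap\calO^\times$.

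A face $F$ of $P_\alpha$ is generated by some of the $t_{\alpha i}$ and by $F\cap R$, which is $\calO^\times$ or $R$. Our choices therefore give $F^\gp\cap P_{\alpha0}^\gp=(F\cap P_{\alpha0})^\gp$. In other words, $P_{\alpha0}/(F\cap P_{\alpha0})\to P_\alpha/F$ is injective. Hence $P_{\alpha0}$ is a chart for $M_0$, and $M_0$ is fine. Since $M_0$ and $R$ generate $M_X$, it suffices to subdivide $(X,M_0)$ so that finitely many global sections generate the stalks of $\oM_0$, and then to take the integral base change to $X$.

{\em Step 2. Toric resolution.} Saturate $M_0$, and consider the finitely many cones dual to its charts, together with their faces. Over the overlaps, some of these cones are identified by lattice isomorphisms. Suppose that we mark at most one primitive vector $v$ in each cone, compatibly with faces and identifications. The ideals $\{m:\langle m,v\rangle\ge n\}$, with the unit ideal on unmarked cones, glue to a coherent ideal. For sufficiently divisible $n$, its saturated blow up performs the star subdivisions at the marked vectors.

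The barycentric subdivision is a sequence of such steps. Perform it, and label each ray by the dimension of the cone whose barycenter it contains. Now all cones are simplicial, the rays of each cone have distinct labels, and the identifications preserve labels. We will maintain these properties.

The multiplicity of a cone is the index of the sublattice spanned by its primitive ray generators $v_i$. Suppose that the largest multiplicity is $\mu>1$. In a cone attaining it, choose a primitive lattice vector $v=\sum\lambda_iv_i$ with $0\le\lambda_i<1$, and let $\tau$ be the smallest face containing $v$. Any cone has at most one face isomorphic to $\tau$ as a labelled lattice cone, and the isomorphism is unique. So we can mark all copies of $v$, subdivide at them, and give the new rays one fresh label. Replacing $v_i$ by $v$ multiplies the multiplicity by $\lambda_i$, so all new cones have multiplicity less than $\mu$. Thus the number of cones of multiplicity $\mu$ drops.

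After finitely many steps all cones are unimodular. For each label $i$, let $e_i$ be linear on each cone, equal to $1$ on the primitive generators labelled $i$ and to $0$ on the others. These functions are the required global sections.
\end{proof}

\subsection{The monoidal resolution theorem}

\begin{theor}\label{mainth}
Let $\calO$ be a valuation ring of height one with divisible value group, and let $X$ be a log variety over $\calO$. Then there is a monoidal subdivision $X'\to X$ with $X'$ monoidally polystable. If $X$ is log smooth, then $X'$ is polystable. If the log structure of $X$ is vertical, then $X'_\eta=X_\eta$.
\end{theor}
\begin{proof}
{\em Step 1. The relations.} Take $X_1$ and $e_1,\dots,e_N$ from Proposition~\ref{globalprop}. For each point $x$ of $X_1$, sending $x_i$ to $e_i$ gives a homomorphism $q_x\colon L\to\oM_{X_1,x}^\gp$ over $V$ with $q_x(Q_\Omega)=\oM_{X_1,x}$. Let $K_x$ be its kernel. Only finitely many subgroups $K_x$ occur, because $X_1$ is covered by finitely many charts to which the $e_i$ lift, and each chart has finitely many faces.

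We have $K_x\cap V=0$ on the closed fiber and $V\subseteq K_x$ on the generic fiber. As $L/V=\bfZ^N$, there are $f_1,\dots,f_s\in L$ such that every $K_x$ is generated by some of the $f_j$ and some elements of $V$. Apply Theorem~\ref{cutth} to the $f_j$. For each cell $C$ of the resulting frame, every group $K_x$ is then generated by elements of $Q_C$.

{\em Step 2. Performing the moves.} Let $Y\to X_1$ be a composition of log blow ups. For a point $y$ over $x$, let $q_y\colon L\to\oM_{Y,y}^\gp$ be induced by $q_x$. Say that $Y$ {\em realizes} a frame if there are sections $s_w\in\Gamma(Y,\oM_Y)$ such that each point $y$ admits a cell $C$ with the following properties:
\begin{itemize}
\item[(a)] $q_y(\chi_w|_C)$ is the germ of $s_w$, for every $w$;
\item[(b)] $q_y(Q_C)=\oM_{Y,y}$;
\item[(c)] the group $\ker q_y$ is generated by $K_x$ and elements of $Q_C$.
\end{itemize}
Clearly $X_1$ realizes the initial frame. Suppose that $Y$ realizes a frame, and consider a move. Its endpoints $A_u,B_v$ are constants or sums of the $\chi_w$, so they define global sections $a_u,b_v$ of $\oM_Y$. Blow up all the ideals $(a_u,b_v)$ to obtain $Y'$. We claim that $Y'$ realizes the new frame.

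On $Y'$ the sections $a_u,b_v$ are totally ordered at each point. So \eqref{lengtheq}, or the formula for starring, defines new global sections of $\oM_{Y'}$. Let $y'$ lie over $y$, and let $C$ be a cell for $y$. Choose a shuffle of the endpoints on $C$ that is compatible with the order of their germs at $y'$. By Lemma~\ref{movelem} it determines a new cell $C'\subseteq C$. The map $q_{y'}$ preserves the order of the endpoints on $C'$, and hence their minima and maxima. This gives (a), and with it the inclusion $q_{y'}(Q_{C'})\subseteq\oM_{Y',y'}$.

By \S\ref{subdivsec}, $\oM_{Y',y'}$ is the quotient by a face of the monoid generated by $q_y(Q_C)$ and elements $q_y(h_{uv})$, where $h_{uv}=\pm(A_u-B_v)|_C$. Now $Q_C\subseteq Q_{C'}$, and each $h_{uv}$ lies in $Q_{C'}$ or in $-Q_{C'}$. In the second case $q_{y'}(h_{uv})$ is a unit of $\oM_{Y',y'}$, hence zero. This proves (b). Since a face is generated by the generators it contains, (c) follows too.

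{\em Step 3. Conclusion.} Let $X'$ realize the final frame. All centers were built from the $e_i$ and constants by sums, differences, minima and maxima. They are therefore defined already on the monoschemes over the charts of $X$, and $X'\to X$ is a monoidal subdivision.

Let $y$ be a point of $X'$ with cell $C$. By (c) and Step 1, $\ker q_y$ is generated by $G=Q_C\cap\ker q_y$. This is a face of $Q_C$, because $\oM_{X',y}$ has no non-zero units. By (b),
$$\oM_{X',y}=Q_C/G.$$
If $y$ lies in the closed fiber, then $G\cap V=0$. So $G$ is generated by some of the polystable coordinates of $C$, and it contains no entire bounded block. Deleting these coordinates from the presentation of $Q_C$ shows that $Q_C/G$ is polystable. If $y$ lies in the generic fiber, then $G$ contains $V_{\ge0}$ and hence all bounded blocks, so $Q_C/G$ is free. Thus $X'$ is monoidally polystable.

A monoidal subdivision replaces a chart $P$ by charts $P'$ with the same group, and the new chart morphisms are base changes of the old one. So it preserves log smoothness. Finally, blow ups and saturation are isomorphisms over the locus where the log structure is trivial, which gives the last claim.
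\end{proof}

\begin{rem}
The unbounded block is needed even for vertical log structures. For example, give $\Spec(\calO)$ the chart $R\oplus\bfN$, with $1\in\bfN$ mapping to a non-zero element of the maximal ideal. This log structure is trivial on the generic fiber, but the stalk $V_{\ge0}\oplus\bfN$ at the closed point corresponds to a half-line.
\end{rem}

\end{document}
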